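\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\lcs}{lcs}

\title[Poisson entry times for aperiodic systems]{Poisson entry times in models of arbitrary aperiodic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every aperiodic measure preserving system has a model on a compact metric space in which the entry and return times to almost every Bowen ball are exponential in the limit and the visits are Poisson. No assumption on mixing or entropy is needed. For ergodic systems of finite entropy we obtain the Poisson law for the cylinders of a finite generator, after a subexponential correction of the time scale. The correction cannot be avoided: there are K-automorphisms for which every finite generator and every expansive model has a degenerate entry time law.
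\end{abstract}

\maketitle

\section{Introduction}

This paper asks which measure preserving systems can have exponentially distributed entry times. The classical results rest on mixing. Pitskel~\cite{Pit} proved the Poisson law for Markov chains. Galves and Schmitt~\cite{GS} showed for $\psi$-mixing measures that the entry time to a cylinder $B$ is nearly exponential on a time scale $1/(\lambda_B\mu(B))$, and Abadi and Saussol~\cite{AS} reached all $\alpha$-mixing processes. For Bowen balls, Haydn and Yang obtained the exponential law~\cite{HY1} and then the Poisson law~\cite{HY2} from a mixing generator and a bound on the measure of annuli. All these hypotheses force the system to have the K-property.

Much less is known for general systems. By Lacroix~\cite{L} and Kupsa and Lacroix~\cite{KL}, every admissible law occurs in every aperiodic ergodic system, but along specially built sets. Along subsequences of cylinder lengths, all these laws occur in rank one systems~\cite{CK}. Again along subsequences, a generic partition has the degenerate law in every aperiodic ergodic system~\cite{DL,DLL}, and it has the exponential law if the system is $\alpha$-mixing~\cite{GK1}. The result closest to ours is due to Grzegorek and Kupsa~\cite{GK2}. They constructed a process of zero entropy which has the exponential law at almost every point along the full sequence of cylinders.

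We prove that for Bowen balls there is no measure theoretic obstruction apart from periodicity. Every aperiodic system is isomorphic to an invariant measure of one fixed homeomorphism of a compact metric space, for which the Poisson law holds with $\lambda_B=1$ at almost every centre and every radius $\epsilon\le1$. This is an analogue for entry times of the theorem of Burton and Denker~\cite{BD} on the central limit theorem. It is proved in Sections~3 and~4.

For cylinders the answer is different. In Section~5 we strengthen Krieger's generator theorem~\cite{Kr} so that the generator satisfies the Poisson law with a subexponentially small parameter $\lambda_B$. In Section~6 we show that keeping $\lambda_B$ away from zero is a true restriction on the isomorphism class. It fails for some K-automorphisms and for the generic transformation.

\section{Main results}

Let $T$ be an invertible measure preserving map of a Lebesgue probability space $(X,\mu)$. It is \emph{aperiodic} if its periodic points form a null set. A \emph{model} of $T$ is an isomorphic system given by a homeomorphism of a compact metric space and an invariant Borel measure. We write $\tau_B(y)=\min\{u\ge1:T^uy\in B\}$ for the entry time, $\mu_B$ for the conditional measure on $B$, and, in a model,
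$$
B_{\epsilon,n}(x)=\{y: d(T^jx,T^jy)<\epsilon,\ 0\le j<n\}
$$
for the Bowen ball. For a partition $\mathcal A$, the $n$-cylinder containing $x$ is $A_n(x)$.

For $\rho>0$ and a real interval $J$ put $N(J)=\#\{u\ge1: u\rho\in J,\ T^uy\in B\}$. Let $\Delta(B,\rho,t)$ be the least $\Delta$ with the following property: for all $q$ and all disjoint intervals $J_1,\dots,J_q\subset[0,t]$, the law of $(N(J_1),\dots,N(J_q))$ is within $q\Delta$ in total variation of the law of independent Poisson variables with means $|J_1|,\dots,|J_q|$.

Let $\Omega=\{-1,0,1\}^{\N_0\times\Z}$ be the space of arrays with rows $j\ge0$ and columns $t\in\Z$, with the shift $(\sigma\omega)_{j,t}=\omega_{j,t+1}$ and the metric
$$
d(\omega,\omega')=\sup_{j,t}\,2^{-\max(j,|t|)}\,|\omega_{j,t}-\omega'_{j,t}|.
$$

\begin{thm}\label{bowen}
Every aperiodic system is isomorphic to $(\Omega,\sigma,\nu)$ for an invariant measure $\nu$ with the following property. For $\nu$-almost every $\omega$, every $\epsilon\in(0,1]$ and all large $n$, the ball $B=B_{\epsilon,n}(\omega)$ satisfies
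$$
\sup_{t\ge0}\Big|\nu\Big(\tau_B>\frac t{\nu(B)}\Big)-e^{-t}\Big|\le e^{-n^{1/11}},
\qquad \Delta(B,\nu(B),n)\le e^{-n^{1/11}}.
$$
\end{thm}

The entropy may be zero, positive or infinite. Aperiodicity is necessary. Indeed, the exponential law forces $\nu(B)\to0$, and if the points of period at most $p$ have measure $c>0$, then $\nu(\tau_B=\infty)\ge c-p\nu(B)$. The return times obey the same law.

\begin{thm}\label{return}
In the situation of Theorem~\ref{bowen}, for all large $n$,
$$
\sup_{t\ge0}\Big|\nu_B\Big(\tau_B>\frac t{\nu(B)}\Big)-e^{-t}\Big|\le e^{-n^{1/12}}.
$$
\end{thm}

For cylinders we obtain the law with a parameter, as in \cite{GS,AS,HY1}.

\begin{thm}\label{cyl}
Every aperiodic ergodic system of finite entropy $h$ has a finite generator with the following property. For almost every $x$ and $B=A_n(x)$ there are numbers $\lambda_B=e^{-\sqrt n+\cO(\log n)}$ such that
$$
\Delta(B,\lambda_B\mu(B),n)=\cO(n^{-1/5}).
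$$
In particular $\mu(\tau_B>t/(\lambda_B\mu(B)))\to e^{-t}$. Moreover $\frac1n\log\tau_{A_n(x)}(y)\to h$ for $\mu\times\mu$-almost every $(x,y)$.
\end{thm}

The last statement is the waiting time formula of Wyner and Ziv. Shields~\cite{Sh} showed that it can fail for a given partition, even in a Bernoulli system.

We call a family of sets $B(x)$, depending on a parameter, \emph{degenerate} if
$$
\mu(B(x))\,\tau_{B(x)}(y)\longrightarrow\infty\quad\text{in $\mu\times\mu$-probability.}
$$
If a degenerate family satisfies an exponential law with parameters $\lambda_B$, then $\lambda_B\to0$ in probability.

\begin{thm}\label{K}
For every $h\in(0,\infty)$ there is a K-automorphism of entropy $h$ for which the following families are all degenerate:
\begin{enumerate}
\item[(i)] the cylinders $A_n(x)$ of any finite generator, as $n\to\infty$;
\item[(ii)] the Bowen balls $B_{\epsilon,n}(x)$ of any expansive model, as $n\to\infty$, whenever $2\epsilon$ is an expansivity constant;
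\item[(iii)] the balls $B(x,r)$ of any Lipschitz model on a compact subset of a Euclidean space, as $r\to0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{generic}
For a residual set of automorphisms of $[0,1]$, in the weak topology, there is a sequence of lengths $n$ along which all the families in {\rm(i)} and {\rm(ii)} are degenerate.
\end{thm}

Thus the model in Theorem~\ref{bowen} cannot in general be expansive, and $\lambda_B$ in Theorem~\ref{cyl} cannot in general be bounded below. Theorems~\ref{bowen}--\ref{cyl} construct a model and say nothing about one given in advance. We also do not characterise the systems which have a generator with $\lambda_B=1$.

\section{Entry time distribution for Bowen balls}

The idea is to code the system and then to overwrite rare long stretches of each orbit by independent samples of the code. Visits to a target which occur inside these stretches are Poisson. This is Theorem~\ref{tech} below, which is also used in Section~5. For Bowen balls we then arrange that the stretches carry almost all the measure of the ball.

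We write $f_t=f\circ T^t$ and call integers \emph{sites}. A statement holds for \emph{typical} $x$ if it holds for almost every $x$ and all $n\ge n_0(x)$. We use Alpern's lemma~\cite{Al}: in an aperiodic system there is, for every $N$, a set which meets almost every orbit and has only the return times $N$ and $N+1$.

The first lemma is due to Kosloff and Voln\'y~\cite{KV} for ergodic maps and finite partitions; see~\cite{CKS} for aperiodic maps. We repeat the argument because we need countable partitions.

\begin{lemma}\label{embed}
Let $\mathcal C$ be a countable partition, $P$ a probability on a finite set $\Sigma$, and $N\ge1$. There is $\xi:X\to\Sigma$ such that the $\xi_t$, $|t|\le N$, are independent with law $P$ and jointly independent of $\mathcal C$.
\end{lemma}

\begin{proof}
After a shift and a change of $N$ it suffices to treat $0\le t<N$. Let $D$ have return times $2N$ and $2N+1$, and put $D'=T^ND$. The visits to $D\cup D'$ cut orbits into segments of length $N$ or $N+1$. Let $\mathcal D=\mathcal C\vee\{D,D^c\}$. Since $\mu$ has no atoms, there is $g:D\to\Sigma^{N+1}$ with law $P^{N+1}$ on every element of $\bigvee_{|t|\le4N}T^{-t}\mathcal D$ inside $D$. Refine $\mathcal D$ by $g$, and choose $g':D'\to\Sigma^{N+1}$ in the same way for the refined partition. Define $\xi$ along each segment by reading off the value of $g$ or $g'$ at its first point.

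Let $F$ be the event which fixes an element of $\mathcal C$ and the visits to $D$ during $[-2N,2N]$. On $F$ the interval $[0,N)$ is covered by two adjacent segments, which start in $D$ and $D'$ at fixed times $u$ and $u'$. By the choice of $g'$ and then of $g$,
$$
\mu(F\cap\{g_u=a,\ g'_{u'}=a'\})=\mu(F)P^{N+1}(a)P^{N+1}(a').
$$
Summing over the patterns of visits proves the lemma.
\end{proof}

\begin{lemma}\label{cond}
Let $\mathcal P_n$ be finite partitions, $F_n$ measurable sets, and $q_n\ge0$ weights on the elements of $\mathcal P_n$ with bounded total mass. For typical $x$,
$$
\mu(F_n\cap\mathcal P_n(x))\le n^2\mu(F_n)\mu(\mathcal P_n(x)),\qquad
\mu(\mathcal P_n(x))\ge n^{-2}q_n(\mathcal P_n(x)).
$$
\end{lemma}

\begin{proof}
The elements which violate either inequality have total measure $\cO(n^{-2})$. Apply the Borel--Cantelli lemma.
\end{proof}

We now choose the stretches. For $k\ge40$ put
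$$
p_k=e^{-\sqrt k},\qquad N_k=\lceil\exp(k^{10})\rceil .
$$
By repeated use of Lemma~\ref{embed} there are \emph{flags} $f^k:X\to\{0,1\}$ with $\mu(f^k=1)=p_k$ such that all the $f^k_t$, $k\ge40$, $|t|\le N_k$, are independent. We say that there is a \emph{block of level $k$ at $t$} if $f^k_t=1$ and $f^k_u=0$ for $t-k^5\le u<t$. The block is the interval $[t-k,t+2k)$. Its middle third is its \emph{core}, the outer thirds are its \emph{flanks}, and $[t-k^3,t+k^3]$ is its \emph{zone}. A site which lies in no zone is \emph{free}.

For large $n$ we use the notation
\begin{gather*}
R=\lceil n^{1/5}\rceil,\qquad \eta=\exp(-n^{1/10}/3),\qquad \Lambda=[n-2R,\,n+n^{3/4}],\\
W=[0,n),\qquad I=[1,n-2],\qquad M=[R+1,n-R-2].
\end{gather*}
A block is \emph{long} if its level is at least $R$, and \emph{short} otherwise.

\begin{lemma}\label{sparse}
The zones of level less than $r$ cover at most $\ell/10+2r^4$ sites of any interval of length $\ell$. For typical $x$, no long block meets $W$, and in every subinterval of $W$ of length at least $R$ at least $4/5$ of the sites are free.
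\end{lemma}

\begin{proof}
At most $\ell k^{-5}+2$ zones of level $k$ meet the interval, and each has at most $3k^3$ sites. Summing over $40\le k<r$ gives the first claim. The expected number of flags which could produce a zone of level at least $r$ meeting the interval is at most
\begin{equation}\label{tail}
\sum_{k\ge r}(\ell+2k^3)p_k=\cO(\ell e^{-\sqrt r/2}).
\end{equation}
For $\ell=n$ and $r=\lceil\log^3n\rceil$ this is summable in $n$, and $r^4=o(R)$. The second claim follows.
\end{proof}

By \eqref{tail}, almost surely every site lies in only finitely many zones.

Next we choose finite-valued \emph{labels} $\xi^{40},\xi^{41},\dots$ and maps $\Phi^{39},\Phi^{40},\dots$ from $X$ to arrays over a finite alphabet, each of which takes $T$ to the shift of columns. Certain symbols are called \emph{blank}. We call $\Phi=\lim_k\Phi^k$ a \emph{block coding} if the following hold.
\begin{enumerate}
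\item[(a)] To pass from $\Phi^{k-1}$ to $\Phi^k$, each block of level $k$, say at $t$, is overwritten in some rows by an array determined by $\xi^k_t$. These rows include row $0$, which receives blanks on both flanks. Apart from this, only free sites are altered.
\item[(b)] Almost surely each column is altered finitely often. Blanks never occur at free sites.
\item[(c)] The $\xi^k_t$, $|t|\le N_k$, are independent. They are jointly independent of the following data taken together: the earlier labels and the first $k+1$ rows of $\Phi^{39}$ at the sites $|t|\le N_k$, and all flags $f^l_t$ with $l\ge40$, $|t|\le N_k+2l^5$.
\end{enumerate}
Almost surely only finitely many of the flags in (c) equal $1$, so the data in (c) form a countable partition. By Lemma~\ref{embed} we can therefore achieve (c) with any law for $\xi^k$, and this law may depend on $\Phi^{k-1}$. By induction, (c) shows that all the $\xi^k_t$ with $k\ge m$, $|t|\le N_k$, are independent of each other and of the data of stage $m$.

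\begin{lemma}\label{inside}
Suppose that row $0$ of $\Phi(y)$ has no $R$ consecutive blanks in $I$, and that a long block meets $M$. Then $W$ is contained in a block of level at least $n-2R$.
\end{lemma}

\begin{proof}
Let $\beta$ be a block of highest level among those which meet $M$. A block of higher level avoids $M$, so it can meet $W$ only in its first or last $R+1$ sites, and there it writes blanks in row $0$. Hence row $0$ of $\Phi(y)$ is blank wherever a flank of $\beta$ meets $W$.

If the left end of $\beta$ were at least $1$, the first $R$ sites of $\beta$ would lie in $I$, which is impossible. In the same way its right end is at least $n-1$. So $W\subset\beta$. Each flank meets $I$ in fewer than $R$ sites, so the core has at least $n-2R$ sites.
\end{proof}

Let $E_n$ be the event that $W$ lies in a block of some level $k\ge n-2R$, and that either $k\notin\Lambda$ or a second long block meets $W$.

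\begin{lemma}\label{except}
$\mu(E_n)\le n^{\cO(1)}p_ne^{-\sqrt R/2}$.
\end{lemma}

\begin{proof}
The levels above $\Lambda$ contribute at most $\sum_{k>n+n^{3/4}}3kp_k\le n^{\cO(1)}p_ne^{-n^{1/4}/3}$. For $k\in\Lambda$ we have $p_k\le2p_n$. A second long block requires a second flag, which is independent of the first because $N_R\ge e^{n^2}$. Now use \eqref{tail} with $r=R$.
\end{proof}

Let $B\subset X$ be defined by a condition on finitely many rows of $\Phi(y)$ over $W$. We call $B$ \emph{admissible} if the condition prescribes row $0$ on $I$, and the prescribed word has no $R$ consecutive blanks and no period $\le2n^{3/4}$.

For $k\in\Lambda$ and $t$ with $W\subset[t-k,t+2k)$, let $G_{k,t}$ be the event that $f^k_t=1$ and that the array determined by $\xi^k_t$, placed on $[t-k,t+2k)$, fills all the rows on which $B$ depends and satisfies the condition defining $B$. Put
$$
G=\bigcup_{k,t}G_{k,t},\qquad\gamma=\sum_{k,t}\mu(G_{k,t}).
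$$

\begin{thm}\label{tech}
Let $\Phi$ be a block coding, $n$ large, and $B$ admissible with $\gamma\ge e^{-n^2}$. Suppose that $B\cap G\subset B'\subset B$ and $\mu(B'\setminus G)\le\eta\gamma$. Then
$$
\mu(B')=(1+\cO(\eta))\gamma,\qquad\Delta(B',\mu(B'),n)=\cO(n\eta).
$$
\end{thm}

\begin{proof}
The prescribed word occurs at most once in row $0$ of an array of level $k\in\Lambda$. Indeed, an occurrence has fewer than $R$ sites in each flank. Two occurrences would thus be at distance at most $k+2R-|I|\le2n^{3/4}$, and this distance would be a period. So, for given $k$, a value of the label qualifies for at most one $t$. In particular $\gamma\le\sum_{k\in\Lambda}p_k\le e^{-\sqrt n/2}$.

The events $G_{k,t}$ are independent, so $\gamma-\gamma^2\le\mu(G)\le\gamma$. A point of $G_{k,t}$ lies in $B$ unless there is a flag of level $k$ in $[t-k^5,t)$ or a block of higher level meets $W$. By independence and \eqref{tail}, this has conditional probability less than $\eta$. Hence $\mu(B'\triangle G)\le2\eta\gamma$, which proves the first claim.

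Put $\rho=\mu(B')$ and $U=n/\rho\le2ne^{n^2}$. Outside an event of probability $\cO(n\eta)$, the visits to $B'$ and to $G$ agree up to time $U$. Call $(k,v)$, $k\in\Lambda$, a \emph{success} if $f^k_v=1$ and $\xi^k_v$ qualifies for some $t$. A success produces exactly one visit to $G$, at a time within $3n$ of $v$, and all visits arise in this way. For $|v|\le U+3n$ the successes are independent, since $U+3n\le N_{n-2R}$. For each $v$ their probabilities add up to $\gamma$.

Two of these successes lie within distance $6n$ with probability $\cO(Un\gamma^2)=\cO(n^2\gamma)$. A success lies within $3n+1$ of an end point of one of the intervals $J_s/\rho$ with probability $\cO(qn\gamma)$. Outside all these events, $N(J_s)$ is the number of successes with $v\rho\in J_s$. These numbers are independent sums of independent indicators, with means $|J_s|+\cO(n\eta)$. By Le Cam's inequality, replacing them by Poisson variables of the same means costs at most the sum of the squared probabilities, which is $\cO(U\gamma^2)$. All the errors are $\cO(qn\eta)$.
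\end{proof}

\begin{proof}[Proof of Theorem~\ref{bowen}]
\emph{The coding.} Let $V_0,V_1,\dots$ list a countable separating family of measurable sets, each set infinitely often. Put $\Phi^{39}(x)_{j,t}=1$ if $T^tx\in V_j$ and $-1$ otherwise. The only blank is $0$. The label $\xi^k$ has the following independent components:
\begin{itemize}
\item a \emph{type} $\theta$, uniform on $\{1,\dots,k\}$;
\item an array $w$ whose law is that of $\Phi^{k-1}$ on the rows $[0,k)$ and the sites $[0,k)$;
\item signs $s_0,\dots,s_{k-1}$, each equal to $-1$ with probability $k^{-4}$ and to $1$ otherwise.
\end{itemize}
At stage $k$ we multiply the entry $(j,t)$ by the sign $s_j$ of $\xi^k_t$, for all free $t$ and $j<k$. On a block of level $k$ and type $\theta$, each row $j<\theta$ receives row $j$ of $w$ on the core and zeros on the flanks. Row $\theta$ receives zeros on the whole block.

Since $\sum_kk\cdot k^{-4}<\infty$, each column is altered finitely often, and each alteration concerns finitely many rows. So $\Phi$ is a block coding, and for almost every $x$ the entry $\Phi(x)_{j,0}$ records whether $x\in V_j$ for all large $j$. Hence $\Phi$ is injective on a set of full measure. It is therefore an isomorphism onto $(\Omega,\sigma,\nu)$, where $\nu=\Phi_*\mu$.

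\emph{The balls.} Let $2^{-i}<\epsilon\le2^{1-i}$ with $i\ge1$. Then $d(\omega,\omega')<\epsilon$ means that the entries are equal when $\max(j,|t|)<i$ and differ by at most $1$ when $\max(j,|t|)=i$. Let $B$ be the set of $y$ such that
\begin{align*}
\Phi(y)_{j,t}&=\Phi(x)_{j,t}&&\text{for } j<i,\ t\in I,\\
|\Phi(y)_{j,t}-\Phi(x)_{j,t}|&\le1&&\text{for } j\le i,\ t\in W.
\end{align*}
Then $T^iB=\Phi^{-1}B_{\epsilon,n-2i}(\Phi(T^ix))$. By invariance it suffices to study $B$ for fixed $i$ and typical $x$. Let $A\supset B$ be the set defined by the first line alone, and put $\pi=\mu(A)$. As $x$ varies, the sets $A$ form a partition. Note that a zero in row $i$ is compatible with every symbol.

\emph{Use of the signs.} Let $m=\lceil\log n\rceil$ and $j\le i$. Condition on all the variables which determine the rows $0,\dots,i$ of $\Phi(x)$ over $W$, except the signs of level $m$ in row $j$. Since $N_k\ge n+2k$ for $k\ge m$, property (c) shows that these signs keep their law. So the entries of row $j$ over $W$ are conditionally independent, and at a free site each of the values $\pm1$ has probability at least $m^{-4}$. The free sites and the other rows are fixed by the conditioning. By Lemma~\ref{sparse} we may restrict to the event that at least $4n/5$ sites of $W$ are free.

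Take $j=0$ and expose the entries from left to right. The probability that row $0$ has a given period $\le2n^{3/4}$ on $I$ is at most $(1-m^{-4})^{n/2}$. This is summable over the periods and over $n$. Together with Lemma~\ref{sparse}, it shows that $B$ is admissible for typical $x$.

Now take $j=i$, so that $A$ is fixed by the conditioning. Let $B_0$ be the set of $y\in B$ with at most $n/2$ zeros in row $i$ over $W$. A point $y\in A$ with so few zeros lies in $B$ only if its row $i$ agrees with that of $x$ at $3n/10$ or more given free sites of $x$. So the conditional expectation of $\mu(B_0)/\pi$ is at most $(1-m^{-4})^{3n/10}$. By Markov's inequality and the Borel--Cantelli lemma, for typical $x$,
\begin{equation}\label{B0}
\mu(B_0)\le n^2\exp\Big(-\frac{3n}{10m^4}\Big)\,\pi .
\end{equation}

\emph{A lower bound for $\gamma$.} With probability $1-\cO(n^{-2})$, no sign of level $\ge n$ equals $-1$ in the rows $0,\dots,i$ over $W$. So for typical $x$ the arrays $\Phi(x)$ and $\Phi^{n-1}(x)$ agree there. Partition $X$ by the restriction $c$ of $\Phi^{n-1}$ to $[0,i)\times W$, and give $c$ the weight $\mu(\Phi=c\text{ on }[0,i)\times I)$. The weights add up to at most $9^i$. By Lemma~\ref{cond}, the array $w$ of level $n$ agrees with $\Phi(x)$ on $[0,i)\times W$ with probability at least $n^{-2}\pi$. If also $f^n_0=1$ and $\theta=i$, then $G_{n,0}$ occurs. Hence
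\begin{equation}\label{gamma}
\gamma\ge n^{-3}p_n\pi .
\end{equation}
Lemma~\ref{cond} with constant weights gives $\pi\ge n^{-2}3^{-in}$, so $\gamma\ge e^{-n^2}$.

\emph{Conclusion.} Let $y\in B\setminus(B_0\cup E_n)$. Zeros occur only in blocks, and short blocks cover at most $n/10+2R^4$ sites of $W$. So a long block meets $M$. By Lemma~\ref{inside} and because $y\notin E_n$, a block with level in $\Lambda$ contains $W$ and is not overwritten there. Its type $\theta$ is at least $i$, since otherwise row $\theta$ of $\Phi(x)$ would vanish on $I$. Thus $y\in G$. By Lemmata~\ref{cond} and~\ref{except}, \eqref{B0} and \eqref{gamma},
$$
\mu(B\setminus G)\le\mu(B_0)+\mu(E_n\cap A)\le n^{\cO(1)}p_ne^{-\sqrt R/2}\,\pi\le\eta\gamma .
$$
Theorem~\ref{tech} with $B'=B$ gives $\Delta(B,\mu(B),n)=\cO(n\eta)$. Since $\tau_B>t/\mu(B)$ means $N([0,t])=0$, this gives the exponential law for $t\le n$. For $t>n$ it follows by monotonicity, with the additional error $e^{-n}$.
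\end{proof}

\section{Return time distribution}

We use the relation between entry and return times from~\cite{HLV}, keeping track of the error.

\begin{proof}[Proof of Theorem~\ref{return}]
Put $\delta=e^{-n^{1/11}}$ and $g(t)=\nu_B(\tau_B>t/\nu(B))$. By invariance,
$$
\nu(B\cap\{\tau_B\ge u\})=\nu(\tau_B\ge u)-\nu(\tau_B\ge u+1)=\nu(\tau_B=u).
$$
Hence $\int_0^{u\nu(B)}g=\nu(\tau_B\le u)$ for integers $u\ge0$. Theorem~\ref{bowen} gives $\nu(B)=\nu(\tau_B=1)\le2\delta$, and then
$$
\int_0^tg(s)\,ds=1-e^{-t}+\cO(\delta)
$$
uniformly in $t$. As $g$ decreases, $g(t)$ lies between its averages over $[t,t+\sqrt\delta]$ and $[t-\sqrt\delta,t]$. For $t<\sqrt\delta$ we use $g\le1$ in place of the second average. So $g(t)=e^{-t}+\cO(\sqrt\delta)$.
\end{proof}

\section{Entry time distribution for cylinder sets}

In this section we prove Theorem~\ref{cyl}. By Lemma~\ref{cond}, the long blocks cannot carry most of the measure of a typical cylinder. Instead we put the rest of the cylinder out of reach of most orbits, by writing into the code a key which changes very slowly. Slowly changing markers were used to produce clustering in~\cite{DL,DLL}.

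Let $Y$ be the set of points for which the site $0$ is free. Blocks of level $k$ are more than $k^5$ apart, so $\mu(Y)\ge9/10$. The induced map $T_Y$ is ergodic, aperiodic and of finite entropy. By Krieger's theorem it has a finite generator $\mathcal Q$.

By Alpern's lemma there are sets $Y=Y_0\supset Y_1\supset\cdots$ such that $T_{Y_l}$ returns to $Y_{l+1}$ after $4$ or $5$ steps. There are also independent fair bits $\kappa_l:X\to\{0,1\}$, $l\ge0$, with
\begin{equation}\label{key}
\mu(\kappa_l\circ T\ne\kappa_l)\le\exp(-1000^l).
\end{equation}
To get $\kappa_l$, take a very high Alpern tower. Choose a fair bit on its base, independent of the height and of the values of $\kappa_0,\dots,\kappa_{l-1}$ along the column, and keep it constant along the column.

The \emph{data symbol} of $x\in Y_l\setminus Y_{l+1}$ is $(\mathcal Q(x),e(x),\kappa_l(x))$. Here $e(x)=1$ if $T_{Y_l}x$ or $T_{Y_l}^2x$ lies in $Y_{l+1}$, and $e(x)=0$ otherwise.

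\begin{lemma}\label{read}
The data symbols of a stretch of consecutive visits to $Y$ determine which of these visits, after the first $5^m$, lie in $Y_l$, for every $l\le m$.
\end{lemma}

\begin{proof}
Along the visits to $Y_l$, starting from a visit to $Y_{l+1}$, the bit $e$ reads $?011$ or $?0011$, where $?$ is arbitrary. So a visit to $Y_l$ lies in $Y_{l+1}$ exactly when the three preceding ones read $011$. Visits to $Y_l$ are at most $5^l$ visits to $Y$ apart. The passage from $l$ to $l+1$ therefore loses at most $3\cdot5^l$ initial visits, and $\sum_{l<m}3\cdot5^l<5^m$.
\end{proof}

We define a block coding with a single row and the four blanks $*$, $\langle$, $\sharp$, $\rangle$. The sequence $\Phi^{39}(x)$ shows the data symbol of $T^tx$ at free sites $t$, and $*$ elsewhere. The label $\xi^k$ is a word $w$ with the law of $\Phi^{k-1}$ on $[0,k)$. On a block of level $k$ we write
$$
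\langle\,\sharp^{k-2}\,\rangle\ w\ {*}^k .
$$
Any occurrence of $\langle\,\sharp^{k-2}\rangle$ on $[t-k,t)$ is called a \emph{heading} of level $k$, and its zone is $[t-k^3,t+k^3]$. Let $\mathcal A$ be the finite partition given by $\Phi(x)_0$.

\begin{lemma}\label{gen}
The partition $\mathcal A$ is a generator. If no long block meets $M$, then a site $t\in[n/4,3n/4]$ is free if and only if it shows a data symbol and lies in the zone of no heading of level less than $R$.
\end{lemma}

\begin{proof}
We first show by induction that every heading in $\Phi^k$ has level at most $k$, and that its zone lies in the zone of a block. A heading which avoids the blocks of level $k$ was already present in $\Phi^{k-1}$. A heading which meets such a block is its left flank or lies in its core, because a heading contains no $*$ and has brackets only at its ends. In the second case it occurs in a word of $\Phi^{k-1}$, so its level is less than $k$. As $(k-1)^3+k\le k^3$, its zone lies in that of the block.

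Conversely, suppose that the left flank of a block is not a heading in $\Phi$. Then it meets a block of some higher level $k$. The zone of that block contains the zone of the first, since $(k-1)^3+3k\le k^3$. Repeating this step we reach a block with an intact heading, because every site lies in finitely many zones.

So the free sites are exactly those which lie in the zone of no heading. Thus $\Phi(x)$ determines the visits to $Y$ and their $\mathcal Q$-names, and hence $x$.

For the second claim, let $t\in[n/4,3n/4]$ show a data symbol without being free. Then $t$ lies in a block, which is short. Follow the chain of blocks just described. If one of them is short, it lies within $2R^3=o(n)$ of $t$. The next one then meets $M$ and is short too. So $t$ lies in the zone of a heading of level less than $R$. The other implication follows from the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyl}]
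Let $x$ be typical and $B=A_n(x)$. Define $m$ by $5^m\le n/100<5^{m+1}$. By Lemma~\ref{sparse}, the interval $[n/4,n/2]$ contains more than $3\cdot5^m$ free sites. After the first $5^m$ of them there is a visit to $Y_m$, and a visit to $Y_l\setminus Y_{l+1}$ for each $l<m$.

Suppose that $\Phi(x)$ has a period $q\le2n^{3/4}$ on $I$. The criterion in Lemma~\ref{gen} involves only symbols within distance $2R^3$. So the free sites in $[n/4,3n/4]$ have period $q$ as well. Lemma~\ref{read}, applied to $[n/4,n/2]$ and its translate by $q$, gives two visits to $Y_m$ at distance $q$. But such visits are at least $4^m\ge(n/500)^{0.86}$ apart. Hence $B$ is admissible.

Since $\Phi(x)=\Phi^{n-1}(x)$ on $W$, Lemma~\ref{cond} gives
$$
\gamma\ge\mu(G_{n,0})\ge n^{-2}p_n\mu(B)\ge n^{-4}p_n|\mathcal A|^{-n}\ge e^{-n^2}.
$$
Let $B_0$ be the set of $y\in B\setminus G$ for which no long block meets $M$, and put $B'=B\setminus B_0$. By Lemma~\ref{inside}, $B'\setminus G\subset E_n\cap B$. By Lemmata~\ref{cond} and~\ref{except} this set has measure at most $\eta\gamma$, so Theorem~\ref{tech} applies to $B'$.

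Put $\lambda_B=\mu(B')/\mu(B)$. Then $\lambda_B\ge p_n/(2n^2)$. Every point of $B'$ has a flag of some level $k\ge n-2R$ at a site $t$ with $W\subset[t-k,t+2k)$. This event has measure at most $n^{\cO(1)}p_n$, so $\lambda_B\le n^{\cO(1)}p_n$ by Lemma~\ref{cond}.

It remains to bound the probability of a visit to $B_0$ before the time $U=n/\mu(B')\le2ne^{n^2}$. Let $K=(\kappa_l)_{m/2\le l<m}$. Since $1000^{m/2}\ge(n/500)^{2.1}$, \eqref{key} gives $\mu(K\circ T\ne K)\le e^{-2n^2}$. So for typical $x$ the key $K$ is constant along the orbit of $x$ during $W$. It is also constant along the orbit of $y$ during $[0,U+n]$, except for a set of $y$ of measure $\cO(ne^{-n^2})$.

If $T^uy\in B_0$, Lemmata~\ref{gen} and~\ref{read} give for each $l<m$ a site $t\in W$ with $\kappa_l(T^{u+t}y)=\kappa_l(T^tx)$. Outside the exceptional set, a visit with $u\le U$ thus forces $K(y)=K(x)$. This has probability $2^{-\lfloor m/2\rfloor}=\cO(n^{-1/5})$, which proves the Poisson law.

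Finally, $\mu(\tau_B>U)\le\mu(\tau_{B'}>U)\le e^{-n}+\cO(n\eta)$ and $\mu(\tau_B\le n^{-2}/\mu(B))\le n^{-2}$. Both bounds are summable. The last claim now follows from the Borel--Cantelli lemma and the Shannon--McMillan--Breiman theorem.
\end{proof}

\section{Maps with degenerate entry times}

In this section we prove Theorems~\ref{K} and~\ref{generic}. For a finite partition $\mathcal Q$ and $\delta>0$, let $H_n(x)$ be the set of points whose $\mathcal Q$-name of length $n$ differs from that of $x$ in at most $\delta n$ places. Waiting times for such approximate matches were studied in~\cite{Sh}. We call $T$ \emph{slow along} an infinite set $\mathcal N\subset\N$ if, for some $\mathcal Q$ and $\delta$,
\begin{equation}\label{slow}
\mu\times\mu\big\{(x,y):\tau_{H_n(x)}(y)\le e^{n^2}\big\}\longrightarrow0\qquad(n\to\infty,\ n\in\mathcal N).
\end{equation}
This property is invariant under isomorphism.

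\begin{lemma}\label{deg}
If $T$ is ergodic and slow along $\mathcal N$, then the families {\rm(i)} and {\rm(ii)} of Theorem~\ref{K} are degenerate along $\mathcal N$. If $\mathcal N=\N$, then the families {\rm(iii)} are degenerate too.
\end{lemma}

\begin{proof}
Write $B(x)$ for the sets in question. In case (i) we work in the symbolic model, and in case (iii) we put $n=\lfloor|\log r|^{2/3}\rfloor$. The relation $z\in B(x)$ is symmetric. Call a set \emph{small} if it is contained in $B(x)$ for each of its points $x$. We need three facts.
\begin{enumerate}
\item For every $\epsilon'>0$ there is $c$ such that, for large $n$, $z\in B(x)$ implies $d(T^jx,T^jz)<\epsilon'$ for $c\le j<n-c$.
\item Every $B(x)$ is covered by $C$ small sets, with $C$ independent of $x$ and of the scale.
\item $X$ is covered by $o(e^{n^2})$ small sets.
\end{enumerate}
These are clear for cylinders. In case (iii), (1) follows from the Lipschitz bound, and (2) and (3) from Euclidean geometry. In case (ii), (1) follows from expansiveness and compactness, even for balls of radius $2\epsilon$. Take $\epsilon'=\epsilon$ and fix a finite partition of diameter less than $\epsilon$. Subdividing $B(x)$ by the itinerary at the $2c$ extreme times gives (2). Subdividing $X$ by the whole itinerary gives (3).

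By (3), $\mu\{x:\mu(B(x))<te^{-n^2}\}\to0$ for every $t$. By (2) and Fubini's theorem, every measurable $F$ satisfies
\begin{equation}\label{cover}
\int\frac{\mu(F\cap B(x))}{\mu(B(x))}\,d\mu(x)=\int_F\int_{B(z)}\frac{d\mu(x)}{\mu(B(x))}\,d\mu(z)\le C\mu(F).
\end{equation}

Choose compact subsets of the elements of $\mathcal Q$ with total measure greater than $1-\delta/4$, and let $\epsilon'$ be the least distance between them. Let $F_n$ be the set of points which spend more than $\delta n/3$ of the times $[0,n)$ outside their union. By the ergodic theorem $\mu(F_n)\to0$. By (1), $B(x)\setminus F_n\subset H_n(x)$ for $x\notin F_n$ and large $n$.

So, apart from a set of $x$ whose measure tends to zero, an entry to $B(x)$ by time $t/\mu(B(x))$ is an entry to $H_n(x)$ by time $e^{n^2}$ or an entry to $F_n\cap B(x)$. The probability of the first tends to zero by \eqref{slow}. The probability of the second is at most $tC\mu(F_n)$ by \eqref{cover}.
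\end{proof}

It is \eqref{cover} that fails in the model of Theorem~\ref{bowen}, where a set of small measure carries most of a typical Bowen ball.

To build a slow K-automorphism we use the patterns and the skew product of Feldman~\cite{F}. We add a coordinate which stays constant for a very long time. For $k\ge0$ let
$$
r_k=2^{k+6},\qquad\Sigma_k=(\Z/r_k\Z)^2,\qquad P_k=r_k^{\,r_{k+1}^2+1}.
$$
Put $L_0=1$, $c_0=0$ and $c_{k+1}=(P_k+8)L_k$. Let $L_{k+1}$ be a multiple of $P_kL_k$ with
\begin{equation}\label{L}
L_{k+1}\ge r_{k+1}\exp\big((r_{k+1}c_{k+1})^2\big).
\end{equation}
In particular $c_k\le L_k/r_k$. Number the letters of $\Sigma_{k+1}$ by $s=1,\dots,r_{k+1}^2$. For the letter $(a,b)$ with number $s$, substitute the word over $\Sigma_k$ whose $t$-th letter is
$$
\big(\lfloor t/r_k^s\rfloor\bmod r_k,\ a\bmod r_k\big),\qquad0\le t<L_{k+1}/L_k .
$$
By repeated substitution a letter of $\Sigma_k$ becomes a word of length $L_k$ over $\Sigma_0$, called a \emph{$k$-word}. Write $\lcs(u,v)$ for the length of a longest common subsequence of $u$ and $v$, and put $\vartheta_k=\sum_{j<k}2/r_j\le1/16$.

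\begin{lemma}\label{feld}
{\rm(a)} If $u,v$ are subwords of the $k$-words of two different letters, then
$$
\lcs(u,v)\le\vartheta_k(|u|+|v|)+c_k.
$$
{\rm(b)} If $u,v$ are subwords of concatenations of $k$-words, and $\bar u,\bar v$ list the letters of the $k$-words which they meet, then
$$
\lcs(u,v)\le(\vartheta_k+1/r_k)(|u|+|v|)+4c_k+L_k\lcs(\bar u,\bar v).
$$
\end{lemma}

\begin{proof}
For $k=0$, (a) is trivial. Assume (a) for $k$. Group the matched pairs of a common subsequence by the pair of $k$-words in which they lie. The groups span disjoint subwords of $u$ and of $v$, and their number is at most
$$
|\bar u|+|\bar v|\le(|u|+|v|)/L_k+4.
$$
By (a), the groups with different letters contribute at most the first two terms in (b). The groups with equal letters are non-crossing edges of a bipartite graph whose vertices are the $k$-words met. A matching in this graph has at most $\lcs(\bar u,\bar v)$ edges. By K\"onig's theorem that many vertices cover all the edges, and each vertex accounts for at most $L_k$ matched pairs. This proves (b) for $k$.

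Now let $u,v$ come from letters of $\Sigma_{k+1}$ with numbers $s<s'$. The word $\bar v$ consists of at most $|\bar v|r_k^{-s'}+2$ constant runs. A given letter occurs at most $\ell/r_k+r_k^s$ times in a subword of $\bar u$ of length $\ell$. Hence $\lcs(\bar u,\bar v)\le(|\bar u|+|\bar v|)/r_k+P_k$. Inserting this in (b) gives (a) for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{K}]
Let $Z$ be the compact space whose points consist, for every $k$, of a tiling of $\Z$ by intervals of length $L_k$ carrying letters of $\Sigma_k$, where each tiling arises from the next by the substitution. Let $S$ be the shift on $Z$, and fix an ergodic invariant measure. Its entropy is zero, because the $k$-th tiling determines the earlier ones and has entropy at most $L_k^{-1}\log|\Sigma_k|$.

The position of the origin in its tile is uniformly distributed at each level. Call the second coordinate of the letter of level $k$ at the origin the \emph{$k$-colour}. It is constant along tiles of level $k+1$. It is equidistributed in every tile of level $k+2$, and hence uniform on $\Z/r_k\Z$.

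Take a Bernoulli shift of entropy $h$ on a finite alphabet, and a function $\varphi(\omega_0)\in\{0,1\}$ with mean $p\in(0,1)$. Define
$$
T(\omega,z)=(\sigma\omega,S^{\varphi(\omega_0)}z).
$$
This map has entropy $h$, since $S$ has entropy zero. It is a K-automorphism (cf.~\cite{Me}). Indeed, consider the transfer operator of the one-sided version of $T$. After finitely many steps it takes a function of $z$ and finitely many $\omega_t$ to a function of $z$ alone. On such functions it acts by $g\mapsto(1-p)g+p\,g\circ S^{-1}$. The powers of this operator converge in $L^2$ to the mean, by the spectral theorem and the ergodicity of $S$. So the one-sided map is exact, and $T$ is its natural extension.

By Lemma~\ref{deg} it suffices to show that $T$ is slow along $\N$. Let $\mathcal Q$ record $\varphi(\omega_0)$ and the letter of level $0$ at the origin, and let $\delta=p/10$. Given $n$, define $k$ by $r_kc_k\le n<r_{k+1}c_{k+1}$. For independent $x=(\omega,z)$ and $y=(\omega',z')$, the following hold with probability tending to one:
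\begin{itemize}
\item $m=\sum_{0\le t<n}\varphi(\omega_t)\ge pn/2$;
\item $z$ and $z'$ have different $k$-colours;
\item in both $z$ and $z'$ the interval $[0,2e^{n^2}]$ lies in one tile of level $k+1$, by \eqref{L}.
\end{itemize}
Suppose in addition that $T^jy\in H_n(x)$ for some $1\le j\le e^{n^2}$. Read the letters of level $0$ in the $n$-names of $x$ and $T^jy$ at the times when $\varphi=1$. This gives subwords $u$ of $z$ and $v$ of $z'$. Since $\delta n\le m/5$,
$$
|u|=m,\qquad|v|\le6m/5,\qquad\lcs(u,v)\ge4m/5 .
$$
The colours differ, so $\lcs(\bar u,\bar v)=0$ at level $k$. Lemma~\ref{feld}(b) then gives $\lcs(u,v)\le11m/80+4c_k$. As $m\ge pr_kc_k/2$, this is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Let $\mathcal Q=\{Q,Q^c\}$ with $\mu(Q)=1/2$, and let $\delta=1/10$. Let $O_j$ be the set of automorphisms for which the measure in \eqref{slow} is less than $1/j$ for some $n\ge j$. For fixed $n$ this measure depends continuously on the automorphism, so $O_j$ is open. Ergodicity is residual. By Lemma~\ref{deg} it therefore suffices to show that each $O_j$ is dense.

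By Halmos' conjugacy lemma, the conjugates of an aperiodic automorphism are dense. So it is enough to approximate the shift $T$ on $\{0,1\}^\Z$ with the fair coin measure, where $Q$ is now an arbitrary set of measure $1/2$. Let $T_n$ shift cyclically a block of $n$ coordinates centred at the origin and fix the other coordinates. Then $T_n\to T$, and $T_n^n$ is the identity.

Choose a set $Q'$ of measure $1/2$ which depends on finitely many coordinates and satisfies $\mu(Q\triangle Q')<1/(40j)$. Consider names of length $n$ under $T_n$. For fixed $u$, the number of disagreements between the $Q'$-names of $x$ and $T_n^uy$ has mean $n/2$. It changes by a bounded amount when one of the $2n$ relevant coordinates is changed. By Azuma's inequality it exceeds $2n/5$ for all $n$ values of $u$, with probability tending to one.

By Markov's inequality, with probability at least $1-1/(2j)$ both periodic orbits visit $Q\triangle Q'$ fewer than $n/10$ times in $n$ steps. When both events occur, the $\mathcal Q$-names differ in more than $n/5$ places for every $u$, so $y$ never enters $H_n(x)$. Hence $T_n\in O_j$ for large $n$.
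\end{proof}

\end{document}
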